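\documentclass[3p,sort&compress,nopreprintline]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Cinf}{\ensuremath{\textbf{C}^{\infty}}}
\newcommand{\Kola}{\mathcal{K}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{Primitives and Repetitions of Differentiable Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F\'edou and Fici proved, by means of infinite automata, that every $\Cinf$-word $u$ extends to a $\Cinf$-word $uzu$ of length at most $C|u|^{2.72}$. We give a short proof by counting. Replacing each word of a set closed under complement by its two longest primitives roughly triples the total length, and turns each occurrence of the derivative of $u$ into an occurrence of $u$. We deduce that a word of height $h$ has a repetition of length at most $18\cdot 3^{h}$. Chv\'atal's bound on the density of letters, which the original proof also uses, then gives the theorem with exponent $2.714$. A sub-cubic bound is obtained without any computer-assisted result.
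\end{abstract}

\begin{keyword}
Kolakoski word, $\Cinf$-words, primitives, repetitions with gap.
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

The lengths of the successive runs of the infinite word
$$\Kola=22\,11\,2\,1\,22\,1\,22\,11\,2\,11\,22\,1\cdots,$$
considered by Oldenburger \cite{Ol39} and by Kolakoski \cite{Ko65}, spell out $\Kola$ again. It is not known whether each factor of $\Kola$ occurs in it a second time. Dekking \cite{De80} approached such questions through a derivative on finite words. Every factor of $\Kola$ can be differentiated indefinitely, and the words with this property are called $\Cinf$-words.

Two occurrences of a long word in a $\Cinf$-word cannot be close together. Carpi \cite{Ca94} and Lepist\"o \cite{Le94} showed that there are only finitely many squares, and Carpi extended this to the $\Cinf$-words $uzu$ with $|z|$ bounded. In the opposite direction, F\'edou and Fici asked whether any two $\Cinf$-words $u,v$ can be joined into a $\Cinf$-word $uzv$. Mitchell, Walton and Whittaker \cite{MWW26} recently proved an approximate version, in which only the factors of $uzv$ of a prescribed length have to be $\Cinf$-words. The case $u=v$ is the main result of \cite{FeFi12}.

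\begin{theorem}[F\'edou and Fici]\label{theor:FF}
There is a constant $C$ such that every $u\in\Cinf$ admits a word $z\in\Cinf$ with $uzu\in\Cinf$ and $|uzu|\le C|u|^{2.72}$.
\end{theorem}

Their proof builds an infinite automaton from the minimal forbidden words, compacts it, recodes it on three letters, compacts it again, and applies the pigeonhole principle to its paths. It relies on Weakley's description of extendable words \cite{We89}, on Carpi's theorem to exclude overlaps, and on a density bound of Chv\'atal \cite{Ch93} to convert heights into lengths.

In this paper we prove Theorem \ref{theor:FF} by counting occurrences in iterated primitives. No automata, extension theory or results on squares are needed. The only external result we retain is Chv\'atal's bound, and it serves only to fix the numerical value of the exponent.

The ingredients of the count have precedents. The closest is Dekking's shift-invariant measure \cite[Theorem 5.1]{De97}, which gives a $\Cinf$-word one third of the mass of its derivative, when the latter is non-empty. Our argument can be read as a finite form of Poincar\'e recurrence for this measure, although the measure is never used. Lifting repetitions to primitives underlies the classification of squares in \cite{Ca94,Le94} (see \cite[Section 5]{Si11}). Iterated longest primitives, and their average growth rate $3/2$, are familiar from work on the complexity of $\Cinf$ \cite{We89,CaHe26}. The passage from densities to lengths is standard \cite{HuWe10,FeFi12}, and we include its proof.

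Section \ref{sec:background} contains the definitions. In Section \ref{sec:prim} we follow occurrences from a word to its primitives. Theorem \ref{theor:FF} is proved in Section \ref{sec:uzu}, and Section \ref{sec:conclusion} comments on the exponent.

\section{Notation and background}\label{sec:background}

Words are over $\Sigma=\{1,2\}$. We write $\epsilon$ for the empty word, $|w|$ for the length of $w$, and $|w|_a$ for the number of letters $a$ in $w$. Exchanging $1$ and $2$ in $w$ gives its \emph{complement} $\overline{w}$. A \emph{run} is a maximal block of equal letters, and $\Delta(w)$ is the sequence of the lengths of the runs of $w$. Note that $\Delta(w)$ determines $w$ up to complement.

\begin{definition}\cite{De80}
A word $w$ is \emph{differentiable} if it avoids $111$ and $222$. Its \emph{derivative} $D(w)$ is then obtained from $\Delta(w)$ by erasing the first letter if it is a $1$ and the last letter if it is a $1$. The set of words to which $D$ can be applied any number of times is denoted by $\Cinf$.
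\end{definition}

We have $D(\overline{w})=D(w)$, and the derivative of a factor of $w$ is a factor of $D(w)$. Hence $\Cinf$ is closed under complement and under taking factors. It contains words of every length, for instance the prefixes of $\Kola$. Finally, $|D(w)|<|w|$ for $w\ne\epsilon$.

\begin{definition}\cite{We89,FeFi12}
The \emph{height} $h(u)$ of $u\in\Cinf$ is the number of applications of $D$ needed to reach $\epsilon$. If $u\neq\epsilon$, its \emph{root} is $D^{h(u)-1}(u)$, which is one of $1$, $2$, $12$, $21$.
\end{definition}

\begin{theorem}[Chv\'atal \cite{Ch93}]\label{theor:Ch}
There is a constant $K$ such that $|w|_2\ge 0.49916\,|w|-K$ for every $w\in\Cinf$.
\end{theorem}

This computer-assisted bound is often quoted for $\Kola$ alone, but the computation gives the form above (see the account in \cite[Section 4]{Si11}). Indeed, up to a prefix and a suffix of bounded length, every $\Cinf$-word labels a path in Chv\'atal's finite graph $G_{22}$. The proportion of $1$'s on each cycle of this graph is at most $616904/1231743<0.50084$, and a path decomposes into cycles and boundedly many further edges.

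\section{Occurrences in primitives}\label{sec:prim}

A \emph{primitive} of $w$ is a word whose derivative is $w$. We only use the two longest ones.

\begin{definition}
For $w\in\Cinf$ and $a\in\Sigma$, let $P_a(w)$ be the word that begins with $a$ and satisfies $\Delta(P_a(w))=1w1$.
\end{definition}

The words $P_1(w)$ and $P_2(w)$ are complements of each other. Both have derivative $w$, so both are in $\Cinf$, and
\begin{equation}\label{eq:P}
|P_a(w)|=|w|+|w|_2+2.
\end{equation}
To exclude overlaps, we count only occurrences that are some distance apart.

\begin{definition}
A set of occurrences of a non-empty word $u$ in $w$ is \emph{spaced} if any two of them are disjoint and have at least six letters between them. We denote by $N(u,w)$ the largest size of such a set.
\end{definition}

\begin{lemma}\label{lem:lift}
Let $u,w\in\Cinf$ with $D(u)\neq\epsilon$. Then
$$N(u,P_1(w))+N(u,P_2(w))\ \ge\ N(D(u),w).$$
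\end{lemma}

\begin{proof}
Write $u=xcy$, where $\Delta(c)=D(u)$ and each of $x,y$ is either empty or a run of $u$ of length one. Each letter of $w$ encodes a run of $P_a(w)$, which is neither the first nor the last, and whose position does not depend on $a$. An occurrence of $D(u)$ in $w$ therefore encodes $c$ in one of the two primitives and $\overline{c}$ in the other. Since this copy of $c$ consists of whole runs and has a further run on each side, it extends to an occurrence of $xcy=u$.

Do this for each member of a spaced set of occurrences of $D(u)$. Between any two members lie at least six letters, and at least two of these are $2$'s, because $w$ avoids $111$. So they encode at least eight letters, of which $y$ and $x$ use at most two. Hence the occurrences of $u$ obtained in each primitive are again spaced.
\end{proof}

\begin{example}
Let $u=211$, so that $D(u)=2$. The two underlined occurrences in $w=\underline{2}211212\underline{2}$ give
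$$P_1(w)=1\,22\,11\,2\,1\,22\,1\,2\underline{2\,11}\,2,\qquad P_2(w)=\underline{2\,11}\,22\,1\,2\,11\,2\,11\,22\,1.$$
Thus two occurrences may end up in different primitives. This is why we shall start with many occurrences and keep both primitives at each step.
\end{example}

\section{$\Cinf$-words of the form $uzu$}\label{sec:uzu}

We first bound the length of a repetition in terms of the height.

\begin{theorem}\label{theor:height}
For every non-empty $u\in\Cinf$ there is a word $z$ such that $uzu\in\Cinf$ and $|uzu|\le 18\cdot 3^{h(u)}$.
\end{theorem}

\begin{proof}
Let $k=h(u)-1$ and let $r=D^k(u)$ be the root of $u$. Take any $w\in\Cinf$ of length $11\cdot 2^{k+1}$ and cut it into blocks of length $11$. The first five letters of a block form at least three runs, so they contain both $12$ and $21$, and hence $r$. Thus $N(r,w)\ge 2^{k+1}$, and likewise $N(r,\overline{w})\ge 2^{k+1}$. Define
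$$S_0=\{w,\overline{w}\},\qquad S_{j+1}=\{P_a(v): v\in S_j,\ a\in\Sigma\}.$$
Then $S_j\subseteq\Cinf$ and $|S_j|=2^{j+1}$. Applying Lemma \ref{lem:lift} at each of the first $k$ steps, we get
\begin{equation}\label{eq:count}
\sum_{v\in S_k}N(u,v)\ \ge\ \sum_{v\in S_0}N(r,v)\ \ge\ 2^{k+2}\ =\ 2|S_k|.
\end{equation}

Let $\ell_j$ be the average length of the words of $S_j$. As $S_j$ is closed under complement, exactly half of all the letters in its words are $2$'s. So \eqref{eq:P} gives $\ell_{j+1}=\frac32\ell_j+2$, whence
$$\ell_k+4=(3/2)^k\,(22\cdot 2^{k}+4)\le 26\cdot 3^k.$$

In each $v\in S_k$, mark a spaced set of $N(u,v)$ occurrences of $u$. Every marked occurrence, except the last in its word, begins a factor $uz$ that ends just before the next marked occurrence. By \eqref{eq:count}, there are at least $|S_k|$ such factors. They are disjoint, so their total length is at most $|S_k|\,\ell_k$, and one of them satisfies $|uz|\le \ell_k$. For this one, $uzu\in\Cinf$ and $|uzu|\le 2\ell_k\le 52\cdot 3^k\le 18\cdot 3^{h(u)}$.
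\end{proof}

It remains to compare the height with the length.

\begin{lemma}\label{lem:length}
Let $q>0$ and $K\geq 0$ be such that $|w|_2\ge q|w|-K$ for all $w\in\Cinf$, and let $M=\lceil K/q\rceil$. Then $|u|\ge (1+q)^{h(u)-M-1}$ for every non-empty $u\in\Cinf$.
\end{lemma}

\begin{proof}
The letters of $D(w)$ are lengths of distinct runs of $w$. Hence, for $w\in\Cinf$, we have $|w|\ge |D(w)|+|D(w)|_2\ge(1+q)|D(w)|-qM$, that is,
$$|w|-M\ \ge\ (1+q)\,(|D(w)|-M).$$
Let $j=h(u)-M-1$. If $j<0$, the claim is trivial. Otherwise $D^j(u)$ has height $M+1$, hence length at least $M+1$, and $j$ applications of the inequality give $|u|-M\ge(1+q)^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theor:FF}]
If $u=\epsilon$, take $z=\epsilon$. Otherwise take $z$ from Theorem \ref{theor:height}; it is in $\Cinf$, being a factor of $uzu$. By Lemma \ref{lem:length},
\begin{equation}\label{eq:final}
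|uzu|\ \le\ 18\cdot 3^{h(u)}\ \le\ 18\cdot 3^{M+1}\,|u|^{\log 3/\log(1+q)}.
\end{equation}
Theorem \ref{theor:Ch} allows $q=0.49916$, and $\log 3/\log 1.49916<2.714<2.72$.
\end{proof}

F\'edou and Fici deduce from their theorem that $G(n)=o(n^3)$, where $G(n)$ is the least integer such that each $\Cinf$-word $u$ of length $n$ has a repetition $uzu\in\Cinf$ with $|z|\le G(n)$. As a supplement, we show that for this consequence Chv\'atal's computation can be replaced by a check by hand.

\begin{proposition}\label{prop:hand}
Every $w\in\Cinf$ satisfies $|w|_2\ge\frac49|w|-2$.
\end{proposition}

\begin{proof}
Give weight $-4$ to the letter $1$ and weight $5$ to the letter $2$. Apart from a possible initial run of $2$'s and a possible final run of $1$'s, the word $w$ is a product of blocks $112$, $12$, $1122$, $122$, of weights $-3$, $1$, $2$, $6$. Moreover, $w$ avoids $12121$, $112211$ and $11211211$, since each of these has $111$ or $222$ as first or second derivative. So a block $112$ that is followed by at least three blocks begins one of the groups
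$$112\cdot122,\qquad 112\cdot112\cdot122,\qquad 112\cdot1122\cdot12,\qquad 112\cdot1122\cdot122,$$
of weights $3$, $0$, $0$, $5$. Reading from the left, we can thus split the product into blocks and groups of non-negative weight, leaving at most three blocks at the end. These weigh at least $-9$, and the final run of $1$'s weighs at least $-8$. Hence the weight $9|w|_2-4|w|$ of $w$ is at least $-17$.
\end{proof}

\begin{corollary}
$G(n)=o(n^3)$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:hand}, we may take $q=4/9$ in \eqref{eq:final}. The exponent is then less than $3$, because $(13/9)^3=2197/729>3$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The existence of a repetition of length $O(3^{h(u)})$ rests on two facts: the two longest primitives of a word share its occurrences between them, and a set closed under complement has as many $1$'s as $2$'s. Density bounds intervene only in the comparison of $h(u)$ with $|u|$.

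If the density of $2$'s in long $\Cinf$-words tends to $1/2$, as is expected, then \eqref{eq:final} gives every exponent greater than $\log 3/\log(3/2)\simeq 2.7095$. The experiments reported in \cite{FeFi12} point to a sub-quadratic bound. The present count does not reach such a bound, nor does it join two distinct $\Cinf$-words.

\begin{thebibliography}{99}

\bibitem{Ca94}
A.~Carpi. On repeated factors in $C^\infty$-words. \emph{Inform. Process. Lett.}, 52:289--294, 1994.

\bibitem{CaHe26}
J.~Cassaigne and R.~Henry. The complexity of smooth words over binary alphabets. arXiv:2603.10733, 2026.

\bibitem{Ch93}
V.~Chv\'atal. Notes on the Kolakoski sequence. DIMACS Technical Report 93-84, 1993.

\bibitem{De80}
F.~M. Dekking. On the structure of selfgenerating sequences. \emph{S\'eminaire de Th\'eorie des Nombres de Bordeaux}, 1980--1981.

\bibitem{De97}
F.~M. Dekking. What is the long range order in the Kolakoski sequence? In \emph{The Mathematics of Long-Range Aperiodic Order}, pages 115--125. Kluwer, 1997.

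\bibitem{FeFi12}
J.-M. F\'edou and G.~Fici. Automata and differentiable words. \emph{Theoret. Comput. Sci.}, 443:46--62, 2012. arXiv:1102.0913.

\bibitem{HuWe10}
Y.~B. Huang and W.~D. Weakley. A note on the complexity of $C^\infty$-words. \emph{Theoret. Comput. Sci.}, 411:3731--3735, 2010.

\bibitem{Ko65}
W.~Kolakoski. Problem 5304. \emph{Amer. Math. Monthly}, 72:674, 1965.

\bibitem{Le94}
A.~Lepist\"o. Repetitions in Kolakoski sequence. In \emph{Developments in Language Theory}, pages 130--143. World Scientific, 1994.

\bibitem{MWW26}
A.~C. Mitchell, J.~J. Walton and M.~F. Whittaker. Self-similarity and chain mixing of the full Kolakoski shift. arXiv:2611.06878, 2026.

\bibitem{Ol39}
R.~Oldenburger. Exponent trajectories in symbolic dynamics. \emph{Trans. Amer. Math. Soc.}, 46:453--466, 1939.

\bibitem{Si11}
B.~Sing. More Kolakoski sequences. \emph{Integers}, 11B:A14, 2011. arXiv:1009.4061.

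\bibitem{We89}
W.~D. Weakley. On the number of $C^\infty$-words of each length. \emph{J. Combin. Theory Ser. A}, 51:55--62, 1989.

\end{thebibliography}

\end{document}
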